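\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\re}{r_{\mathrm{ess}}}
\newcommand{\BB}{\mathbb B}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{Optimal domination principles for the essential spectral radius, with application to Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $0\le P\le Q$ be operators on a Banach lattice. The inequality $\re(P)\le\re(Q)$ is known to hold for kernels on weighted supremum spaces and to fail on $L^2$. We locate the transition between these two behaviours.

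We first prove the inequality for all positive operators under either of two conditions: the supremum of $M$ unit vectors has norm $O(\sqrt{\log M})$ in the lattice or in its dual, or Euclidean subspaces are badly complemented in a quantitative sense.

We then solve the problem completely for kernels on rearrangement invariant spaces. The inequality holds if and only if an explicit index of the space is at most $1/2$, and the same index gives the optimal substitute in all other cases. For instance, the essential spectral radius is monotone on $L(\log L)^\kappa$ and on $\exp L^{1/\kappa}$ exactly when $\kappa\le1/2$.
\end{abstract}

\section{Introduction}

Killing a Markov chain replaces its transition operator $Q$ by an operator $P$ with $0\le P\le Q$. This cannot increase the spectral radius. One would like the same to be true of the essential spectral radius, since a single estimate on $Q$ would then control the non-compact part of every killed chain. Whether it is true depends on the space on which the operators act.

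The aim of this paper is to find the spaces on which it is true, and the best substitute on the others. To this end we consider, for $s\ge1$, the domination principle
\begin{equation}
\tag{$\mathrm D_s$}
0\le P\le Q\quad\Longrightarrow\quad \re(P)^s\le \re(Q)\,r(P)^{s-1}.
\end{equation}
It weakens as $s$ increases, and $(\mathrm D_1)$ is the monotonicity of $\re$. For any $s$, it shows that $P$ is quasi-compact, that is $\re(P)<r(P)$, as soon as $\re(Q)<r(P)$.

\medskip

The subject starts with the theorem of Dodds and Fremlin~\cite{DF} on operators dominated by a compact operator. De Pagter and Schep~\cite{dPS} showed that $(\mathrm D_1)$ fails on $L^2$, but that $\re(P)\le\re(Q)$ if $P$ maps order intervals to relatively compact sets; see also~\cite{Tr}. Qualitative transfers of quasi-compactness were obtained by Caselles~\cite{Ca} and, on $L^p$ spaces, by Mart\'inez~\cite{Ma}. Recently, Villemonais~\cite{Vi} proved that $0\le P\le K+S$ implies $\re(P)\le r(S)$ when $K$ is positive and compact, $S$ is positive and $(P-S)_+$ exists. He deduced $(\mathrm D_1)$ for kernels on weighted supremum spaces, extending a result of Wu~\cite{Wu} (for $L^1$, compare Weis~\cite{We}). This deduction uses the bound $\|S_+\|\le\|S\|$, which is not available on general lattices. Note that, since one may take $K=0$, dropping the sign conditions and replacing $r(S)$ by $\re(S)$ in Villemonais' theorem amounts exactly to $(\mathrm D_1)$.

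Our first results concern arbitrary positive operators on Banach lattices. If the supremum of $M$ unit vectors has norm $O((\log M)^\kappa)$ in the lattice or in its dual, then $(\mathrm D_s)$ holds with $s=\max(1,2\kappa)$ (Theorem~\ref{thm:max}). Supremum norms correspond to $\kappa=0$. Monotonicity thus persists up to $\kappa=1/2$, and this value is optimal. We also show that $(\mathrm D_1)$ can fail only if the identity of $\ell_2^N$ factors through the lattice with constant $N^{o(1)}$ (Theorem~\ref{thm:euclid}).

Our main result is a necessary and sufficient condition, for kernels on function spaces that are locally rearrangement invariant. We attach to such a space an index $\beta\in[0,\infty]$ and prove that the smallest valid exponent is exactly
\[
s=\min\{2,\max\{1,2\beta\}\}
\]
(Theorem~\ref{thm:ri}). In particular $(\mathrm D_1)$ holds if and only if $\beta\le1/2$, and every $s\in[1,2]$ is the optimal exponent of some Orlicz space. For lattices without symmetry we do not obtain a necessary and sufficient condition; Remark~\ref{rem:euclid} describes the remaining gap.

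Several tools are borrowed. The measure of non-semicompactness comes from~\cite{dPS}, and the combination of Doeblin--Fortet inequalities with Nussbaum's formula from Hennion~\cite{He}. The proof of Theorem~\ref{thm:max} quantifies Grothendieck's observation that a closed subspace of $L^1(0,1)$ contained in $L^\infty$ is finite-dimensional. The weak limits of Section~\ref{sec:ri} are modelled on the generalized characters of harmonic analysis~\cite{HMP}, and we pass from the discrete cube to Gauss space as in~\cite{Gr}. The substitution $f(t)\mapsto f(t^a)$ defining our index also appears in extrapolation theory~\cite{AL}. The critical spaces $L\sqrt{\log L}$ and $\exp L^2$ are those which govern the complementation of the Rademacher functions~\cite[Theorem~2.b.4]{LT}.

\medskip

Section~\ref{sec:lattice} treats Banach lattices and Section~\ref{sec:ri} rearrangement invariant spaces. Section~\ref{sec:appl} contains applications to Orlicz spaces and to Doeblin--Fortet inequalities.

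\section{Domination principles on Banach lattices}
\label{sec:lattice}

In this section we derive domination principles from two geometric properties of the lattice. Nothing is assumed of the operators except positivity.

Let $B$ be an infinite-dimensional real Banach lattice, with closed unit ball $\BB$ and dual $B^*$ (see~\cite{MN} for the general theory). We write $\|T\|_e$ for the distance from an operator $T$ to the compact operators, and $\re(T)=\lim_n\|T^n\|_e^{1/n}$. This is the radius of the essential spectrum of the complexification of $T$. It is unchanged by taking the adjoint or adding a compact operator. The letter $C$ denotes constants that may change from line to line. Set
\[
\Delta_M(B)=\sup_{x_1,\dots,x_M\in\BB}\big\|\,|x_1|\vee\dots\vee|x_M|\,\big\|,
\qquad
\kappa(B)=\liminf_{M\to\infty}\frac{\log\Delta_M(B)}{\log\log M},
\]
and
\[
e_N(B)=\inf\big\{\|U\|\,\|W\|\ ;\ U:\ell_2^N\to B,\ W:B\to\ell_2^N,\ WU=I\big\}.
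\]
Both $\Delta_M(B)$ and $e_N(B)$ are nondecreasing and at least $1$.

\begin{theorem}
\label{thm:max}
If $\kappa:=\min\{\kappa(B),\kappa(B^*)\}$ is finite, then $(\mathrm D_s)$ holds on $B$ with $s=\max\{1,2\kappa\}$.
\end{theorem}

\begin{theorem}
\label{thm:euclid}
The principle $(\mathrm D_1)$ holds on $B$ if
\begin{equation}
\label{eq:E}
\sum_{n\ge1}\frac{\log e_{2^n}(B)}{n^2}=\infty,
\end{equation}
in particular if $e_N(B)\ge N^\eps$ for some $\eps>0$ and infinitely many $N$.
\end{theorem}

Taking $Q=K+S$ gives the following strengthening of~\cite[Theorem~1]{Vi} on these lattices.

\begin{corollary}
Assume that $\kappa\le1/2$ or that~\eqref{eq:E} holds. If $0\le P\le K+S$, where $K$ is compact and $S$ is bounded, neither being assumed positive, then $\re(P)\le\re(S)$.
\end{corollary}

\begin{remark}
\label{rem:max}
A weighted supremum norm has $\Delta_M=1$, so Theorem~\ref{thm:max} contains the result of~\cite{Vi} on kernels. On a probability space, if $\mathbb E\exp|x_i|^{1/\kappa}\le2$ for $i\le M$, then Jensen's inequality gives
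\[
\mathbb E\exp\Big(\max_i|x_i|^{1/\kappa}/\log_2(2M)\Big)\le2.
\]
Hence Theorem~\ref{thm:max} applies with this $\kappa$ to $\exp L^{1/\kappa}$ and to its predual $L(\log L)^\kappa$. Corollary~\ref{cor:orlicz} shows that its exponent is optimal for every $\kappa\le1$.
\end{remark}

\begin{remark}
\label{rem:euclid}
Condition~\eqref{eq:E} depends only on the isomorphism class of the Banach space $B$. By Grothendieck's theorem, $e_N\ge c\sqrt N$ for complemented subspaces of $C(K)\oplus L^1$. In the other direction, if $B$ contains a complemented copy of $\ell_2$, then it is isomorphic to the lattice $B\oplus L^2$, on which $(\mathrm D_1)$ fails. So any isomorphic condition must exclude such copies. We do not decide whether excluding them is enough.
\end{remark}

\subsection{Two measures of non-compactness}

Following~\cite{dPS}, we set, for a positive operator $T$,
\[
\rho(T)=\inf_{u\ge0}\ \sup_{x\in\BB}\|(|Tx|-u)_+\|
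=\inf\big\{\theta\ ;\ T\BB\subset\theta\BB+[-u,u]\text{ for some }u\ge0\big\}.
\]
The first expression shows that $\rho$ is monotone. The second shows that it is subadditive and submultiplicative, and that $\rho(T)\le\|T\|_e$. Let
\[
\bar\rho(T)=\max\{\rho(T),\rho(T^*)\},\qquad\tau(T)=\lim_n\bar\rho(T^n)^{1/n}.
\]
Then
\begin{equation}
\label{eq:tau}
0\le P\le Q\quad\Longrightarrow\quad\tau(P)\le\tau(Q)\le\re(Q).
\end{equation}
If $\bar\rho(T)<\theta$, there exist $u\in B_+$ and $\phi\in B^*_+$ such that
\begin{equation}
\label{eq:DF}
T\BB\subset\theta\BB+D,\qquad \|Tx\|\le\theta\|x\|+p(x)\quad(x\in B),
\end{equation}
with $D=[-u,u]$ and $p(x)=\phi(|x|)$. The inclusion also gives
\begin{equation}
\label{eq:DFdual}
\|T^*y\|\le\theta\|y\|+\langle u,|y|\rangle\quad(y\in B^*).
\end{equation}
For any bounded set $D$ and continuous seminorm $p$, iterating~\eqref{eq:DF} yields
\begin{equation}
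\label{eq:iter}
T^n\BB\subset\theta^n\BB+\sum_{j<n}\theta^{n-1-j}T^jD,
\qquad
\|T^nx\|\le\theta^n\|x\|+\sum_{j<n}\theta^{n-1-j}p(T^jx).
\end{equation}

Let $\alpha_p(D)$ be the infimum of the numbers $d$ such that $D$ is a finite union of sets of $p$-diameter at most $d$. It is monotone and subadditive both in $D$ and in $p$. We omit the subscript when $p$ is the norm. Nussbaum's formula~\cite{Nu} gives $\re(T)^n\le\alpha(T^n\BB)$.

\begin{lemma}
\label{lem:duhamel}
If~\eqref{eq:DF} holds with $\theta>0$, a bounded set $D$ and a continuous seminorm $p$, then, for all $n\ge1$,
\[
\re(T)^n\le Cn\theta^n+\sum_{j=0}^{n-2}(n-1-j)\,\theta^{n-2-j}\,\alpha_p(T^jD).
\]
\end{lemma}

\begin{proof}
The two parts of~\eqref{eq:iter} give respectively
\begin{align*}
\alpha(T^n\BB)&\le2\theta^n+\sum_{i<n}\theta^{n-1-i}\alpha(T^iD),\\
\alpha(T^iD)&\le\theta^i\operatorname{diam}D+\sum_{j<i}\theta^{i-1-j}\alpha_p(T^jD).
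\end{align*}
Insert the second bound into the first.
\end{proof}

For a bounded bilinear form $b$ on a product $X_1\times X_2$ of Banach spaces, let $\alpha(b)$ be the value of $\alpha_p$ on the unit ball of $X_1$, where $p(x)=\|b(x,\cdot)\|$.

\begin{lemma}
\label{lem:codim}
If $M_1\subset X_1$ and $M_2\subset X_2$ are closed subspaces of finite codimension, then $\|b_{|M_1\times M_2}\|\ge\alpha(b)/4$.
\end{lemma}

\begin{proof}
Split the unit ball of $X_2$ into finitely many pieces of diameter less than $\eps$ modulo $M_2$, and pick a point $y_i$ in each. Split the unit ball of $X_1$ into finitely many pieces of diameter less than $\eps$ modulo $M_1$, on which every $b(\cdot,y_i)$ oscillates by at most $\eps$. Let $x,x'$ lie in the same piece, and $y$ in the piece of $y_i$. Then $x-x'$ and $y-y_i$ have norm at most $2$ and lie within $\eps$ of $M_1$ and $M_2$. Hence $|b(x-x',y)|\le4\|b_{|M_1\times M_2}\|+O(\eps)$.
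\end{proof}

\subsection{Proofs of the two criteria}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Passing to adjoints if necessary, we assume that $\kappa=\kappa(B)$. By~\eqref{eq:tau}, it suffices to prove $\re(P)^s\le\tau(P)r(P)^{s-1}$. This is clear if $\re(P)\le\tau(P)$, so by homogeneity we assume that $\tau(P)<\re(P)=1$. Fix $\theta\in(\tau(P),1)$ and $R>r(P)\ge1$. We shall prove that
\begin{equation}
\label{eq:goal}
\theta R^{2\kappa-1}\ge1,
\end{equation}
which gives the result when $\theta\downarrow\tau(P)$ and $R\downarrow r(P)$. Raising $P,\theta,R$ to a common power, we may assume that $\|P\|\le R$ and $\bar\rho(P)<\theta$. Let $u,\phi$ be as in~\eqref{eq:DF}. By~\eqref{eq:iter}, $P^n\BB\subset\theta^n\BB+[-u_n,u_n]$ with $\|u_n\|\le CR^n$.

\medskip\noindent\textit{Step 1. Approximate eigenspaces.}
Let $\lambda$ be a point of modulus $1$ in the essential spectrum. It is a boundary point, so by the continuity of the index $P-\lambda$ is not semi-Fredholm on the complexification $B_{\mathbb C}$. It therefore has restrictions of arbitrarily small norm to infinite-dimensional subspaces~\cite[Chapter~III]{Mu}. Given $n,N\ge1$, we can thus choose $Z\subset B_{\mathbb C}$ of complex dimension $N$ such that
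\[
\|Pz-\lambda z\|\le\tfrac{1-\theta}2\|z\|,\qquad\|P^nz-\lambda^nz\|\le\theta^n\|z\|\qquad(z\in Z).
\]
Since $|P^jz|\le P^j|z|$, every $z$ in the unit ball of $Z$ satisfies
\begin{equation}
\label{eq:Z}
\|z\|\le\tfrac2{1-\theta}\,\phi(|z|),\qquad\|(|z|-u_n)_+\|\le2\theta^n.
\end{equation}

\medskip\noindent\textit{Step 2. An upper envelope of the unit ball of $Z$.}
Take a $\frac12$-net $(z_i)$ of this ball with at most $25^N$ points, and put $g=\bigvee_i|z_i|$. By~\eqref{eq:Z},
\[
\|g\|\le CR^n+2\theta^n\Delta_{25^N}(B).
\]
Every $z$ in the ball has the form $\sum_{k\ge0}2^{-k}z_{i_k}$, so $|z|\le2g$. Represent the ideal generated by $g$ as a space $C(K)$ and argue pointwise. For any finite family $(w_l)$ in $Z$, we get $\sum_l|w_l|\le2g\sup_{|\zeta_l|=1}\|\sum_l\zeta_lw_l\|$. Applying $\phi$ and using~\eqref{eq:Z},
\[
\sum_l\|w_l\|\le C\|g\|\sup_{|\zeta_l|=1}\Big\|\sum_l\zeta_lw_l\Big\|.
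\]
Thus the $1$-summing norm of the identity of $Z$ is at most $C\|g\|$. It is at least the $2$-summing norm, which equals $\sqrt N$~\cite[Theorem~4.17]{DJT}. Hence
\[
\sqrt N\le C_0\big(R^n+\theta^n\Delta_{25^N}(B)\big),
\]
with $C_0$ independent of $n$ and $N$.

\medskip\noindent\textit{Step 3. Choice of the parameters.}
Let $\kappa'>\kappa$. For infinitely many $N$ we have $\Delta_{25^N}(B)\le N^{\kappa'}$. For such a large $N$, take the largest $n$ with $C_0R^n\le\sqrt N/2$. Then $\sqrt N\le2C_0\theta^nN^{\kappa'}$, and $\sqrt N$ is comparable to $R^n$. Letting $N\to\infty$ gives $R\le\theta R^{2\kappa'}$, and~\eqref{eq:goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
Suppose that $0\le P\le Q$ and $\re(P)>\re(Q)$. By~\eqref{eq:tau}, after rescaling and taking a power, we may assume that $\re(P)=1$ and $\bar\rho(P)<\theta:=1/2$. Let $u,\phi$ be as in~\eqref{eq:DF}. Let $X_1\subset B$ and $X_2\subset B^*$ be the ideals they generate, normed so that the unit balls are $[-u,u]$ and $[-\phi,\phi]$. By Kakutani's theorem, both are $C(K)$ spaces. The forms $b_j(x,y)=\langle P^jx,y\rangle$ on $X_1\times X_2$ satisfy
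\[
\|b_j(x,\cdot)\|=\phi(|P^jx|),\qquad\|b_j(\cdot,y)\|=\langle u,|P^{*j}y|\rangle.
\]
Put $m_j=\alpha(b_j)$ and $\bar m_n=1+\max_{j\le n}m_j$.

\medskip\noindent\textit{Step 1. A lower bound.}
We have $m_j\le C\|P^j\|_e\le C(3/2)^j$. In Lemma~\ref{lem:duhamel} at time $2n$, the terms with $j<n$ therefore contribute $o(1)$. The coefficients of the other terms add up to at most $4$. So, for large $n$,
\begin{equation}
\label{eq:lower}
\max_{n\le j\le2n}m_j\ge1/5.
\end{equation}

\medskip\noindent\textit{Step 2. Euclidean subspaces.}
We claim that, for even $n$ and $N=2^n$,
\begin{equation}
\label{eq:claim}
m_j\,e_N(B)\le C\bar m_n^2\qquad(n\le j\le2n).
\end{equation}
For $l\le n$, view $b_l$ as an operator from $X_1$ to the $L^1$ space $X_2^*$. It maps the unit ball within $m_l+\frac12$ of a finite set. By the metric approximation property, some finite rank contraction of $X_2^*$ moves the points of this set by at most $\frac12$. Composing with it, we write $b_l=b_l'+b_l''$, where $b_l''$ has finite rank and $\|b_l'\|\le2\bar m_n$. Grothendieck's theorem~\cite{Pi} provides probability measures $\nu_l,\nu_l'$ on the compact spaces representing $X_1,X_2$ such that
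\[
|b_l'(x,y)|\le2K_G\,\bar m_n\,\|x\|_{L^2(\nu_l)}\|y\|_{L^2(\nu_l')}.
\]
Assume $m_j>0$. We choose inductively $x_k\in[-u,u]$ and $y_k\in[-\phi,\phi]$, for $k\le N$, such that:
\begin{itemize}
\item $b_l''(x_k,\cdot)=0$ and $b_l''(\cdot,y_k)=0$ for all $l\le n$;
\item the $x_k$ are orthogonal in each $L^2(\nu_l)$, and the $y_k$ in each $L^2(\nu_l')$;
\item $b_j(x_k,y_k)=m_j/5$, and $b_j(x_k,y_{k'})=0$ for $k\ne k'$.
\end{itemize}
Apart from the value of $b_j(x_k,y_k)$, each stage imposes finitely many homogeneous linear conditions on $x_k$ and on $y_k$, so Lemma~\ref{lem:codim} allows this choice.

Write $j=i+i'$ with $i,i'\in[n/2,n]$. Let $\xi$ be a unit vector of $\ell_2^N$ and $x=\sum_k\xi_kx_k$. Then $\|x\|\le\sqrt N\|u\|$, and $\phi(|P^lx|)\le2K_G\bar m_n$ for $l\le n$. Since $\theta^i\sqrt N\le1$, \eqref{eq:iter} gives $\|P^ix\|\le C\bar m_n$. In the same way, \eqref{eq:DFdual} gives $\|P^{*i'}\sum_k\xi_ky_k\|\le C\bar m_n$. The operators
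\[
U\xi=P^i\sum_k\xi_kx_k,\qquad Wz=\big(\langle P^{i'}z,y_k\rangle\big)_{k\le N}
\]
thus have norm at most $C\bar m_n$, and $WU=(m_j/5)I$. This proves~\eqref{eq:claim}.

\medskip\noindent\textit{Step 3. Summation.}
Write $a_n=e_{2^n}(B)\ge1$. For large even $n$, \eqref{eq:lower} and~\eqref{eq:claim} give $\sqrt{a_n}\le C\bar m_n$, and hence
\[
\bar m_{2n}\le\bar m_n+C\bar m_n^2/a_n\le C\bar m_n^2/\sqrt{a_n}.
\]
For $n=2^k$ this reads
\[
2^{-k-2}\log a_{2^k}\le C2^{-k}+2^{-k}\log\bar m_{2^k}-2^{-k-1}\log\bar m_{2^{k+1}}.
\]
The last two terms telescope and $\bar m_n\ge1$, so $\sum_k2^{-k}\log a_{2^k}<\infty$. As $(a_n)$ is nondecreasing, the series in~\eqref{eq:E} converges, and convergence of that series forces $\log e_N(B)=o(\log N)$.
\end{proof}

\section{The optimal principle on rearrangement invariant spaces}
\label{sec:ri}

In this section we compute the best exponent in $(\mathrm D_s)$ for kernels on a rearrangement invariant space. The proof shows that the Ornstein--Uhlenbeck kernel is the only obstruction to monotonicity.

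Let $(E,\mathcal E,\mu)$ be a standard Borel space with a non-zero, non-atomic, $\sigma$-finite measure. All Banach function spaces are assumed to have the Fatou property, so that they are normed by their associate space (K\"othe dual), which we denote by a prime. Let $Y$ be a rearrangement invariant Banach function space on $(0,1)$, as in~\cite{BS}. For a random variable $f$, we write $\|f\|_Y$ for the norm of its decreasing rearrangement $f^*$. If $0<\mu(A)<\infty$, normalizing $\mu$ on $A$ thus defines a space $Y(A)$.

\begin{definition}
A Banach function space $B$ on $E$ is \emph{locally $Y$} if there are sets $A_k\uparrow E$ of finite positive measure such that $\one_{A_k}B=Y(A_k)$, with equivalent norms, for each $k$.
\end{definition}

This covers $Y$ itself, the Orlicz and Lorentz spaces over $\mu$, and their weighted versions $\{f\,;\,f/V\in B\}$. If $B$ is locally $Y$, then $B'$ is locally $Y'$.

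A \emph{kernel on $B$} is an operator on $B$ of the form $Pf(x)=\int f(y)P(x,\mathrm dy)$, for a non-negative kernel $P(x,\mathrm dy)$. No density is assumed. If the norm of $B$ is order continuous, every positive operator is a kernel~\cite{So}.

For $a\in(0,1]$, set
\[
h_Y(a)=\lim_{\eps\to0}\ \sup_f\ \|t\mapsto f(t^a)\|_Y,
\]
where $f$ ranges over the nonincreasing $f\ge0$ that vanish outside $(0,\eps)$ and satisfy $\|f\|_Y\le1$. The function $h_Y$ is nondecreasing, submultiplicative and at most $1$. By Fekete's lemma,
\begin{equation}
\label{eq:beta}
\beta(Y):=\lim_{a\to0}\frac{\log h_Y(a)}{\log a}=\sup_{0<a<1}\frac{\log h_Y(a)}{\log a}\in[0,\infty],
\end{equation}
and this number is the same for equivalent norms. We put
\[
\beta=\min\{\beta(Y),\beta(Y')\},\qquad s(Y)=\min\{2,\max\{1,2\beta\}\}.
\]

\begin{theorem}
\label{thm:ri}
Let $B$ be locally $Y$. The kernels on $B$ satisfy $(\mathrm D_s)$ if and only if $s\ge s(Y)$. Moreover, for every $\lambda\in(0,1)$,
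\begin{equation}
\label{eq:inf}
\inf\big\{\re(Q)\ ;\ 0\le P\le Q\text{ kernels on }B,\ r(P)=1,\ \re(P)=\lambda\big\}=\lambda^{s(Y)}.
\end{equation}
\end{theorem}

\begin{corollary}
The essential spectral radius is monotone on the kernels on $B$ if and only if $\beta\le1/2$.
\end{corollary}

\begin{remark}
The restriction to kernels cannot be removed. Let $t_k=2^{-k!}$, $w_k=2^{-k^2}$ and
\[
\|f\|_Y=\sup_{k\ge1}w_k\Big(t_k^{-1}\int_0^{t_k}(f^*)^2\Big)^{1/2}.
\]
Then $\|\one_{(0,t)}\|_Y=w_k$ for $t_k\le t\le w_k^2t_{k-1}$, so $h_Y\equiv1$ and $\beta=0$. Take disjoint intervals $I_k$ of length $t_k$, each identified affinely with $(0,1)$. For $f\in L^2(0,1)$, let $Jf$ equal $w_k^{-1}\mathbb E_kf$ on $I_k$ and $0$ elsewhere, where $\mathbb E_k$ is the $k$-th dyadic conditional expectation. Using $\|\mathbb E_lf\|_\infty\le2^{l/2}\|f\|_2$ for $l<k$ and $\|\mathbb E_lf\|_2\le\|f\|_2$ for $l\ge k$, the $k$-th term of $\|Jf\|_Y$ is at most $C\|f\|_2$. For $g\in Y$, let $Rg$ be the weak limit in $L^2$ of $w_kg_{|I_k}$ along a free ultrafilter. The operators $J$ and $R$ are positive and $RJ=I$. Hence $T\mapsto JTR$ carries any counterexample to $(\mathrm D_1)$ from $L^2$ to $Y$.
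\end{remark}

\subsection{Reduction to bounded functions}

If $P$ is a kernel, then $P^*$ leaves $B'$ invariant by dominated convergence. We call $P'$ its restriction. We have $\rho(P')\le\rho(P^*)$, because $B'$ is a projection band of $B^*$. The reverse inequality also holds, because the unit ball of $B'$ is weak$^*$ dense in that of $B^*$, while balls and order intervals of $B^*$ are weak$^*$ compact. In particular we may take $\phi\in B'$ in~\eqref{eq:DF}. For $A=A_k$, set
\[
m_A(P)=\alpha_{L^1(A)}\big(P[-\one_A,\one_A]\big).
\]

\begin{proposition}
\label{prop:loc}
Every kernel $P$ on $B$ satisfies
\[
\re(P)\le\max\Big\{\tau(P),\ \sup_k\limsup_{n\to\infty}m_{A_k}(P^n)^{1/n}\Big\}.
\]
\end{proposition}

\begin{proof}
Let $\theta_1>\theta$ both exceed the right-hand side. Taking a power, we may assume that $\bar\rho(P)<\theta$. Let $u\in B$ and $\phi\in B'$ be as in~\eqref{eq:DF}. Put $C_1=1+\|u\|+\|\phi\|$, and fix $d$ such that $\theta^d+C_1d\theta^{d-1}\le\theta_1^d$.

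The functions $v_k=(u-k\one_{A_k})_+$ and $\psi_k=(\phi-k\one_{A_k})_+$ decrease to $0$. Hence $\int\phi\,P^iv_k\dd\mu$ and $\int\psi_k\,P^iu\dd\mu$ tend to $0$ for each $i$. By~\eqref{eq:iter} and the iterates of~\eqref{eq:DFdual}, we can fix $k$ such that
\[
\|P^jv_k\|_B\le C_1\theta^j,\qquad\|(P')^j\psi_k\|_{B'}\le C_1\theta^j\qquad(0\le j<d).
\]
Let $A=A_k$, and insert $u\le k\one_A+v_k$ and $\phi\le k\one_A+\psi_k$ into~\eqref{eq:iter} with $n=d$. This shows that $P^d$ satisfies~\eqref{eq:DF} with the constant $\theta_1^d$ and with
\[
D=k\sum_{j<d}\theta^{d-1-j}P^j[-\one_A,\one_A],\qquad p(x)=k\sum_{j<d}\theta^{d-1-j}\|P^jx\|_{L^1(A)}.
\]
Moreover $\alpha_p(P^{dn}D)\le C\max_{0\le l\le2d}m_A(P^{dn+l})\le C\theta_1^{dn}$. Lemma~\ref{lem:duhamel} gives $\re(P)^{dn}\le Cn^2\theta_1^{dn}$, so $\re(P)\le\theta_1$.
\end{proof}

\subsection{A Gaussian estimate}

The next result is the core of the argument. It uses the central limit theorem to turn oscillations that survive the action of $P$ into large values that survive it.

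\begin{proposition}
\label{prop:gauss}
Let $A=A_k$, and let $0\le P\le Q$ be kernels on $B$.
\begin{enumerate}[i)]
\item If $\max\{1,2\beta\}<q<\infty$, then $m_A(P)^q\le C\,\bar\rho(P)\,\|P\|^{q-1}$.
\item In all cases, $m_A(P)^2\le C\,\|Q\|_e\,\|P\|$.
\end{enumerate}
The constants do not depend on $P$ or $Q$.
\end{proposition}

\begin{proof}
We normalize $\mu(A)=1$, extend functions on $A$ by $0$, and assume that $m:=m_A(P)>0$.

\medskip\noindent\textit{Step 1. A limiting correlation.}
On $A\times A$, let $\pi(\mathrm dx,\mathrm dy)=\mu(\mathrm dx)P(x,\mathrm dy)$, and define $\pi_Q\ge\pi$ likewise. These measures are finite, their marginals are absolutely continuous with respect to $\mu$, and $\pi$ has mass at most $C\|P\|$. The form
\[
b(f,g)=\int g\,Pf\dd\mu=\int g(x)f(y)\dd\pi
\]
on $L^\infty(A)\times L^\infty(A)$ is separately weak$^*$ continuous, and $\alpha(b)=m$.

Apply Lemma~\ref{lem:codim} to the annihilator of the first $k$ terms of a dense sequence of $L^1(A)$. This gives weak$^*$ null sequences $(f_k)$, $(g_k)$ in the unit ball with $b(f_k,g_k)>m/5$. As $\mu$ has no atoms, the functions with values $\pm1$ are weak$^*$ dense in this ball, which is weak$^*$ metrizable. Perturbing first $f_k$ and then $g_k$, we may therefore assume that $|f_k|=|g_k|=1$ on $A$.

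By absolute continuity of the marginals, $f_k(y)$ and $g_k(x)$ are weak$^*$ null in $L^\infty(\pi_Q)$. Along a subsequence, $g_k(x)f_k(y)$ has a weak$^*$ limit $\chi(x,y)\in[-1,1]$. The same convergences hold in $L^\infty(\pi)$, and
\begin{equation}
\label{eq:chi}
\int\chi\dd\pi\ge m/5.
\end{equation}
If $K$ is compact on $B$, then $\int g_kg_l\,K(f_kf_l)\dd\mu\to0$ as $l\to\infty$, since a weak$^*$ null sequence tends to $0$ uniformly on compact subsets of $L^1(A)$. Hence
\[
\int\chi^2\dd\pi\le\int\chi^2\dd\pi_Q=\lim_k\lim_l\int g_kg_l\,Q(f_kf_l)\dd\mu\le C\|Q\|_e.
\]
With~\eqref{eq:chi} and the Cauchy--Schwarz inequality, this proves \emph{ii)}.

\medskip\noindent\textit{Step 2. Transfer to the discrete cube.}
For $c\in[-1,1]$, let $(\omega_i,\omega_i')_{i\le N}$ be, under $\mathbb E_c$, independent pairs of symmetric signs with correlation $c$. For functions $F,G$ on $\{-1,1\}^N$ and $\mathbf k=(k_1,\dots,k_N)$, define on $A$
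\[
F_{\mathbf k}=F(f_{k_1},\dots,f_{k_N}),\qquad G_{\mathbf k}=G(g_{k_1},\dots,g_{k_N}).
\]
When $k_N,\dots,k_1$ tend successively to infinity, we have
\begin{equation}
\label{eq:cube}
b(F_{\mathbf k},G_{\mathbf k})\to\int\mathbb E_\chi[F(\omega)G(\omega')]\dd\pi,
\qquad F_{\mathbf k}\to\mathbb EF,\quad G_{\mathbf k}\to\mathbb EG\quad\text{weak}^*.
\end{equation}
Indeed, by linearity it suffices to consider $F=\prod_{i\in I}\omega_i$ and $G=\prod_{i\in J}\omega_i'$. The first limit is then $\int\chi^{|I|}\dd\pi$ if $I=J$ and $0$ otherwise, and the other two are immediate.

In particular the laws of $(f_{k_i})_{i\le N}$ and $(g_{k_i})_{i\le N}$ under $\mu$ tend to the uniform law. Doubling a distribution function at most doubles a rearrangement invariant norm. So eventually $\|F_{\mathbf k}\|_B\le C\|F\|_Y$ and $\|G_{\mathbf k}\|_{B'}\le C\|G\|_{Y'}$.

Fix $\theta>\bar\rho(P)$, with $u\in B$ and $\phi\in B'$ as in~\eqref{eq:DF}. For $F,G\ge0$, the two parts of~\eqref{eq:DF} give
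\[
b(F_{\mathbf k},G_{\mathbf k})\le\theta\|F_{\mathbf k}\|_B\|G_{\mathbf k}\|_{B'}
+\min\Big\{\|F_{\mathbf k}\|_B\!\int uG_{\mathbf k}\dd\mu,\ \|G_{\mathbf k}\|_{B'}\!\int\phi F_{\mathbf k}\dd\mu\Big\}.
\]
The functions $u$ and $\phi$ are integrable on $A$. If $\|F\|_Y\le2$ and $\|G\|_{Y'}\le2$, we deduce from~\eqref{eq:cube} that
\begin{equation}
\label{eq:cubebound}
\int\mathbb E_\chi[F(\omega)G(\omega')]\dd\pi\le C\theta+C'\min\{\mathbb EF,\mathbb EG\}.
\end{equation}
Only $C'$ depends on $u$ and $\phi$, and neither constant depends on $N$.

\medskip\noindent\textit{Step 3. Transfer to Gauss space.}
Let $H(x)=\mathbb P(\gamma>x)$ be the standard Gaussian tail. Set
\[
\Gamma_c(f,g)=\mathbb E\big[f(H(\gamma))\,g(H(\gamma'))\big],
\]
where $(\gamma,\gamma')$ is a standard Gaussian pair with correlation $c$. Let $f,g\ge0$ be nonincreasing, vanish outside $(0,\eps)$, and satisfy $\|f\|_Y\le1$ and $\|g\|_{Y'}\le1$. Chebyshev's integral inequality gives $\int f\int g\le\eps\int fg\le\eps$.

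Suppose first that $f$ and $g$ are right-continuous step functions, and take
\[
F(\omega)=f\Big(H\Big(N^{-1/2}\sum_i\omega_i\Big)\Big),\qquad
G(\omega')=g\Big(H\Big(N^{-1/2}\sum_i\omega_i'\Big)\Big).
\]
By the central limit theorem, $\|F\|_Y\le2$ and $\|G\|_{Y'}\le2$ for large $N$, and $\mathbb E_c[FG]\to\Gamma_c(f,g)$ for every $c$. By dominated convergence, \eqref{eq:cubebound} becomes
\begin{equation}
\label{eq:gaussbound}
\int\Gamma_\chi(f,g)\dd\pi\le C\theta+C'\sqrt\eps.
\end{equation}
Monotone convergence extends this to all $f,g$ as above.

\medskip\noindent\textit{Step 4. The distribution of $\chi$.}
Fix $\delta\in(0,1)$ and $a=\delta^2/2$. Since $\log H(x)\sim-x^2/2$, for small $\eps$ the condition $H(x)<\eps$ implies $x>0$ and $H(\delta x)\le H(x)^a$. If $c\ge\delta$ and $\gamma'>0$, then $\gamma\ge\delta\gamma'$ with conditional probability at least $1/2$. As $H(\gamma')$ is uniform on $(0,1)$, it follows that
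\[
\Gamma_c(f,g)\ge\frac12\int_0^1f(t^a)g(t)\dd t\qquad(c\ge\delta).
\]
The function $f(t^a)$ is nonincreasing and vanishes outside $(0,\eps)$, so the supremum of the integral over $g$ is its norm in $Y$. Insert this into~\eqref{eq:gaussbound}, take the supremum over $f$, and let $\eps\to0$. We get
\[
\pi(\chi\ge\delta)\,h_Y(\delta^2/2)\le C\theta.
\]
Since $\Gamma_c$ is symmetric, the same bound holds with $h_{Y'}$. By~\eqref{eq:beta}, $\max\{h_Y(a),h_{Y'}(a)\}\ge a^\beta$, so $\pi(\chi\ge\delta)\le C\theta\delta^{-q}$. Finally, by~\eqref{eq:chi} and since $q>1$,
\[
\frac m5\le\int_0^1\pi(\chi\ge\delta)\dd\delta\le C\int_0^\infty\min\{\|P\|,\theta\delta^{-q}\}\dd\delta\le C\,\theta^{1/q}\|P\|^{1-1/q}.
\]
Letting $\theta\downarrow\bar\rho(P)$ proves \emph{i)}.
\end{proof}

\subsection{Ornstein--Uhlenbeck kernels and the optimal exponent}

Let $\Omega=\mathbb R^{\mathbb N}$ carry the standard Gaussian measure. For $|c|<1$, let
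\[
T_cf(x)=\mathbb Ef\big(cx+\sqrt{1-c^2}\,Z\big),
\]
where $Z$ is a standard Gaussian sequence. This Markov kernel is symmetric, so it is a contraction on $Y(\Omega)$ and on $Y'(\Omega)$. On $L^2$ it multiplies the $j$-th Hermite chaos by $c^j$. Nelson's theorem~\cite{Ne} states that it is a contraction from $L^{1+c^2}$ to $L^2$.

\begin{lemma}
\label{lem:OU}
Let $1<q<s(Y)$. For all small $\delta>0$ we have, on $Y(\Omega)$,
\[
\bar\rho(T_{\pm\delta})\le\delta^q,\qquad r(T_\delta)=1,\qquad\re(T_\delta)=\delta,\qquad\re(T_\delta+T_{-\delta})\le2\delta^q.
\]
The first bound remains true when $u$ is restricted to constants in the definition of $\rho$.
\end{lemma}

\begin{proof}
Let $T=T_{\pm\delta}$ and $a=4\delta^2<1$. Consider sets $S,S'$ of measures $x,y\le\eps$, say with $x\le y$. If $y\le x^a$, Nelson's theorem gives
\[
\langle T\one_S,\one_{S'}\rangle\le x^{1/(1+\delta^2)}y^{1/2}\le x^{1+\delta^2}.
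\]
Otherwise $\langle T\one_S,\one_{S'}\rangle\le x=\min\{x,y^{1/a}\}$. By symmetry, in all cases
\[
\langle T\one_S,\one_{S'}\rangle\le\min\{x^{1/a},y\}+\min\{x,y^{1/a}\}+\eps^{\delta^2}\min\{x,y\}.
\]
Integrate this over the level sets of two functions $f,g\ge0$, each supported on a set of measure at most $\eps$. We obtain
\begin{equation}
\label{eq:layer}
\langle Tf,g\rangle\le\int_0^1\Big(f^*(t^a)g^*(t)+f^*(t)g^*(t^a)+\eps^{\delta^2}f^*(t)g^*(t)\Big)\dd t.
\end{equation}
Now let $f\ge0$ be any element of the unit ball of $Y(\Omega)$, and put $f_1=f\one_{f>M}$. Since $Y\subset L^1$, the sets $\{f>M\}$ and $\{Tf_1>M\}$ have measure at most $C/M$. Also $(Tf-2M)_+\le\one_{Tf_1>M}\,Tf_1$. Estimating the norm of this function by duality and~\eqref{eq:layer}, and letting $M\to\infty$, we get
\[
\rho(T)\le h_Y(4\delta^2)+h_{Y'}(4\delta^2).
\]
The same bound holds on $Y'(\Omega)$. As $q<2\beta$, it is at most $\delta^q$ for small $\delta$.

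Hence $\tau(T_\delta)\le\delta^q$ and $\tau(T_\delta+T_{-\delta})\le2\delta^q$. On centred functions of $L^2$, these two operators have norms $\delta$ and $2\delta^2$. So $m_\Omega(T_\delta^n)\le2\delta^n$ and $m_\Omega((T_\delta+T_{-\delta})^n)\le2(2\delta^2)^n$. Since $1<q<2$, Proposition~\ref{prop:loc} gives $\re(T_\delta)\le\delta$ and $\re(T_\delta+T_{-\delta})\le2\delta^q$.

Conversely, the functions $\sigma_k(x)=\operatorname{sign}x_k$ are weak$^*$ null in $L^\infty$, and their first chaos components give $\langle T_\delta^n\sigma_k,\sigma_k\rangle\ge\delta^n/2$. As $\langle K\sigma_k,\sigma_k\rangle\to0$ for compact $K$, we get $\delta^n\le C\|T_\delta^n\|_e$, so $\re(T_\delta)=\delta$. Finally $r(T_\delta)=1$, because $T_\delta$ is a contraction fixing the constants.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ri}]
Let $0\le P\le Q$ be kernels. Apply Proposition~\ref{prop:gauss} to $P^n\le Q^n$, take $n$-th roots, and use Proposition~\ref{prop:loc}. Recall that $\tau(P)\le\min\{r(P),\re(Q)\}$. Part \emph{ii)} then gives $(\mathrm D_2)$. If $\beta<\infty$, part \emph{i)} gives
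\begin{equation}
\label{eq:tauri}
\re(P)^q\le\tau(P)\,r(P)^{q-1}
\end{equation}
for all $q>\max\{1,2\beta\}$, and so for $q=\max\{1,2\beta\}$ by continuity. Hence $(\mathrm D_{s(Y)})$ holds, and the infimum in~\eqref{eq:inf} is at least $\lambda^{s(Y)}$.

It remains to prove the reverse inequality, which also excludes every $s<s(Y)$. Our kernels act on $\one_{A_1}B$ and vanish on the complementary band. If $s(Y)=1$, identify $A_1$ with $\Omega$ up to null sets, and take $P=Q=\lambda I+(1-\lambda)T_0$.

Otherwise, fix $q\in(1,s(Y))$ and a large integer $L$, and put $\delta=\lambda^L$. Identify $A_1$ with $L$ disjoint copies of $\Omega$, and set
\begin{align*}
P(f_1,\dots,f_L)&=(f_2,\dots,f_L,\,T_\delta f_1),\\
Q(f_1,\dots,f_L)&=(f_2,\dots,f_L,\,T_\delta f_1+T_{-\delta}f_1).
\end{align*}
Then $0\le P\le Q$, and $P^L$ and $Q^L$ act on each copy as $T_\delta$ and $T_\delta+T_{-\delta}$. By Lemma~\ref{lem:OU}, we have $r(P)=1$, $\re(P)=\lambda$ and $\re(Q)\le2^{1/L}\lambda^q$. Letting $L\to\infty$ and then $q\uparrow s(Y)$ proves~\eqref{eq:inf}.
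\end{proof}

\section{Applications}
\label{sec:appl}

We make the criterion explicit for Orlicz spaces, and then derive a Lyapunov type condition for quasi-compactness. The measure $\mu$ is as in Section~\ref{sec:ri}.

\subsection{Orlicz spaces}

\begin{corollary}
\label{cor:orlicz}
Let $\Phi$ be a Young function. The kernels on $L^\Phi(\mu)$ satisfy $(\mathrm D_1)$ if and only if one of the two functions $w(x)=\Phi^{-1}(x)$ and $w(x)=x/\Phi^{-1}(x)$ satisfies
\[
\limsup_{x\to\infty}\frac{w(x^a)}{w(x)}\ge\sqrt a\qquad\text{for all }a\in(0,1).
\]
If $\mu$ is finite and $\kappa>0$, the best exponent for kernels on $L(\log L)^\kappa$ and on $\exp L^{1/\kappa}$ is $\min\{2,\max\{1,2\kappa\}\}$. On these two spaces, $(\mathrm D_1)$ holds for all positive operators if and only if $\kappa\le1/2$.
\end{corollary}

\begin{proof}
Let $Y=L^\Phi(0,1)$ with the Luxemburg norm. Write $\ell_w(a)$ for the upper limit in the statement; it is nondecreasing and submultiplicative in $a$. Take first $w=\Phi^{-1}$. Testing on indicator functions gives $\ell_w(a)\le h_Y(a)$. Conversely, a nonincreasing $f\ge0$ in the unit ball satisfies $f(t)\le w(1/t)$. So, uniformly in $f$,
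\[
f(t^{a/2})\le(\ell_w(a)+o(1))\,w(t^{-1/2})\qquad(t\to0).
\]
The function $w(t^{-1/2})\one_{t<1/4}$ has norm at most $1$, whence $h_Y(a/2)\le\ell_w(a)$. Thus~\eqref{eq:beta} holds with $\ell_w$ in place of $h_Y$. The space $Y'$ is the Orlicz space of the conjugate function, whose inverse is within a factor $2$ of $x/\Phi^{-1}(x)$. Theorem~\ref{thm:ri} now gives the first assertion.

For the two named spaces, one of the functions $w$ is of order $(\log x)^\kappa$ and the other of order $x/(\log x)^\kappa$. The two indices are $\kappa$ and $\infty$, so $\beta=\kappa$. We conclude by Theorem~\ref{thm:ri} and Remark~\ref{rem:max}.
\end{proof}

\subsection{Doeblin--Fortet inequalities without compactness}

Hennion's theorem~\cite{He} derives $\re(Q)\le\theta$ from an inequality of the form $\|Qf\|\le\theta\|f\|+C\|f\|_{\mathrm{weak}}$, provided that $Q$ is compact from the strong norm to the weak one. The inclusion of $Y$ in $L^1$ is never compact. Positivity can nevertheless replace compactness, and the resulting bound is stable under arbitrary killing.

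\begin{corollary}
Assume that $\mu$ is a probability measure, that $Y\ne L^1$, and that a kernel $Q$ on $Y(E)$ satisfies
\[
\|Qf\|_Y\le\theta\|f\|_Y+C\|f\|_{L^1}\qquad(f\in Y(E)).
\]
Let $P$ be any kernel with $0\le P\le Q$.
\begin{enumerate}[i)]
\item If $\beta\le1/2$, then $\re(P)\le\theta$.
\item If $1/2<\beta<\infty$, then $\re(P)^{2\beta}\le\theta\,r(P)^{2\beta-1}$.
\end{enumerate}
In both cases $P$ is quasi-compact when $\theta<r(P)$. For every $Y$ with $\beta>1/2$, the conclusion of i) fails for some $P=Q$.
\end{corollary}

\begin{proof}
By the Hahn--Banach theorem, the hypothesis gives $\rho(Q^*)\le\theta$. Since $Y\ne L^1$, the unit ball of $Y(E)$ is uniformly integrable. Hence $\|Q(f\one_{|f|>M})\|_Y\le\theta+o(1)$ as $M\to\infty$, uniformly on this ball, while $|Q(f\one_{|f|\le M})|\le MQ\one$. So $\rho(Q)\le\theta$, and therefore $\tau(P)\le\theta$. Both bounds now follow from~\eqref{eq:tauri}.

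If $\beta>1/2$, identify $E$ with $\Omega$ and fix $q\in(1,s(Y))$. By Lemma~\ref{lem:OU}, for small $\delta$ the kernel $T_\delta$ satisfies the hypothesis with $\theta=2\delta^q$, whereas $\re(T_\delta)=\delta>\theta$.
\end{proof}

\end{document}
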